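\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Discrete harmonic functions and unbounded jumps]
{Discrete harmonic functions for walks with unbounded jumps in uniform and Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic, spatially inhomogeneous random walk killed outside a domain of $\Z^d$ is shown to have exactly one positive harmonic function, up to a constant factor, when the domain is uniform at infinity, the drift is $O(1/|x|)$, and the jumps have a bounded moment of sufficiently high order. For centered homogeneous walks in globally Lipschitz domains, the order we need is given by the growth of the Brownian harmonic function. In a Lipschitz cone of exponent $p>2$ the moment of order $p$ suffices, and this order cannot be lowered. The proofs combine estimates for superharmonic functions with an iteration over large scales.
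\end{abstract}
\maketitle

\section{Introduction and main results}

A random walk is conditioned to stay forever in a set $\cC\subset\Z^d$ by means of a Doob transform, and each positive harmonic function of the killed walk produces one such transform. One would therefore like to know when these functions form a single ray.

For walks with zero drift and bounded jumps, Raschel \cite{R} computed harmonic functions in the quadrant in the case of small steps. Bouaziz, Mustapha and Sifi \cite{Bou} proved existence and uniqueness for inhomogeneous walks in an orthant. Mustapha and Sifi \cite{MS} extended this to centered, uniformly elliptic walks of finite range in globally Lipschitz domains, and suggested that uniform domains should also be within reach. As they point out, the symmetric homogeneous case follows from \cite{GS}.

Work on unbounded jumps has concentrated on cones. Let $p$ be the degree of the positive harmonic function of the limiting Brownian motion, and let $X$ be the increment of a centered homogeneous walk. Denisov and Wachtel \cite{DW,DW1} constructed a harmonic function when $\EE|X|^{\max(p,2+\eps)}<\infty$. In \cite{DW2} they replaced $2+\eps$ moments by $\EE|X|^2\log(1+|X|)<\infty$ for a class of cones containing the smooth star-like ones. Denisov and Zhang \cite{DZ} extended the construction to Markov chains attracted to Brownian motion.

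Uniqueness is known for homogeneous walks in convex cones in two situations. Ignatiouk-Robert \cite{I} proved it, together with existence, when the exit time has infinite mean; this leaves out $p>2$. Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} derived it from asymptotics of the Green function. They assume a moment of order larger than $p+q+d-2+(2-p)^+$, where $q\geq1$ is the largest exponent of a tangent cone. For $C^2$ cones they allow equality, or a pointwise bound on the law of $X$ instead.

This paper has two aims. The first is to relax together the finite range, centering and Lipschitz assumptions of \cite{MS}. The second is to prove uniqueness for homogeneous walks, in every globally Lipschitz domain, with no more moments than are used for existence in cones.

Let $(S_n)_{n\geq0}$ be the Markov chain on $\Z^d$ which moves from $x$ to $x+e$ with probability $\pi(x,e)$, $e\in\Z^d$. Its drift is $b(x)=\sum_e\pi(x,e)e$. We assume that, for some $\alpha,\Lambda>0$ and all $x\in\Z^d$, $\xi\in\R^d$,
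\begin{equation}\label{ell}
\sum_e\pi(x,e)(e\cdot\xi)^2\geq\alpha|\xi|^2,\qquad
\sum_e\pi(x,e)|e|^2\leq\Lambda,\qquad |x|\,|b(x)|\leq\Lambda .
\end{equation}
The following notation is used throughout.

$\bullet\quad\cC$ is an infinite subset of $\Z^d\setminus\{0\}$, $o$ is a fixed point of $\cC$, and $\delta(x)$ is the Euclidean distance from $x$ to $\Z^d\setminus\cC$.

$\bullet\quad$Given $A\geq1$, a nearest neighbor path $\gamma_0,\dots,\gamma_\ell$ in $\cC$ is \emph{admissible} if $\delta(\gamma_i)\geq\min(i,\ell-i)/A$ for all $i$. We call $\cC$ \emph{uniform at infinity}, with constant $A$, if any $x,y\in\cC$ are joined by an admissible path of length $\ell\leq A(|x|+|y|)$.

$\bullet\quad T_E=\inf\{n\geq0:S_n\in E\}$, $\tau_E=T_{\Z^d\setminus E}$, $\tau=\tau_\cC$, and $G_x^y=\sum_n\PP_x(S_n=y,\tau>n)$.

We suppose that $\PP_o(\tau<\infty)>0$ and that neighbors communicate inside $\cC$:
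\begin{equation}\label{irr}
\inf\{\PP_x(T_y<\tau):\ x,y\in\cC,\ |x-y|=1\}>0 .
\end{equation}
These two conditions and the first inequality in \eqref{ell} hold if $\pi(x,e)\geq\alpha$ whenever $|e|=1$.

A \emph{positive harmonic function} is a function $h:\Z^d\to[0,\infty)$ such that
\begin{itemize}
\item[\textit{i)}] $h(x)=\sum_e\pi(x,e)h(x+e)$ for $x\in\cC$;
\item[\textit{ii)}] $h>0$ in $\cC$ and $h=0$ outside $\cC$.
\end{itemize}

\begin{theorem}\label{thm1}
There is an absolute constant $c_*$ with the following property. Let $\cC$ be uniform at infinity with constant $A$, and let the walk satisfy \eqref{ell}, \eqref{irr} and
\begin{equation}\label{mom}
\sup_x\sum_e\pi(x,e)|e|^p<\infty\quad\text{for some } p>c_*A\Lambda/\alpha .
\end{equation}
Then a positive harmonic function $h$ exists, and every other one is a multiple of $h$.
\end{theorem}

When the jumps are unbounded, a limit of Martin kernels need not be harmonic. Under \eqref{mom} it always is, so the whole Martin boundary can be identified.

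\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the Martin boundary of the killed walk is a single point: for every $x\in\cC$, $G_x^y/G_o^y\to h(x)/h(o)$ as $y\to\infty$ in $\cC$.
\end{theorem}

A \emph{globally Lipschitz domain} is a set $\cC=\cD\cap\Z^d$, where
$$\cD=\{x=(x_1,x')\in\R\times\R^{d-1}:H(x)>0\},\qquad H(x)=x_1-\varphi(x'),$$
$\varphi(0)=0$, and $\varphi$ is $A_0$-Lipschitz for some $A_0\geq1$. Given $x,y\in\cC$, let $n=\lceil2A_0|x-y|_1\rceil$. Go up from $x$ to $x+ne_1$, follow a shortest lattice path to $y+ne_1$, and go down to $y$. With $A=C(d)A_0$, this path is admissible and has length at most $A|x-y|$. Thus Theorems \ref{thm1} and \ref{thm2} contain the two main theorems of \cite{MS}. They also apply to all unbounded uniform domains (those for which one can take $\ell\leq A|x-y|$) and to the slit plane. No thickness of the complement is required.

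Suppose now that the increments are independent copies of a centered vector $X$ with finite nondegenerate covariance matrix $\Sigma$, and put $\Delta_\Sigma=\sum\Sigma_{ij}\partial_i\partial_j$. Let $u$ be the positive solution of $\Delta_\Sigma u=0$ in $\cD$ which vanishes on $\partial\cD$; it is unique up to a factor. Let $p>0$ be such that
\begin{equation}\label{growth}
u(Re_1)\leq C\,(R/r)^p\,u(re_1),\qquad 1\leq r\leq R .
\end{equation}
Such a $p$ exists by the classical Harnack inequality. If $\cD$ is a cone, we can take for $p$ the \emph{exponent} of the cone, that is, the degree of homogeneity of $u$.

\begin{theorem}\label{thm3}
Let $\cC$ be a globally Lipschitz domain and let the walk be homogeneous, centered and nondegenerate. Assume \eqref{irr}, \eqref{growth} and
$$
\begin{cases}
\EE|X|^2<\infty&\text{if }p<2,\\
\EE|X|^2\log(1+|X|)<\infty&\text{if }p=2,\\
\EE|X|^p<\infty&\text{if }p>2 .
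\end{cases}
$$
Then a positive harmonic function exists and is unique up to a constant factor.
\end{theorem}

Our last result shows that moment assumptions are needed both for existence and for uniqueness.

\begin{theorem}\label{thm4}
{\rm(a)} Let $\cD$ be a circular cone with axis $e_1$ whose exponent for the Laplacian is $p>2$, and let $2<s<p$. The homogeneous walk with $\PP(X=z)=c|z|^{-d-s}$, $z\neq0$, has no positive harmonic function in $\cD\cap\Z^d$.

{\rm(b)} Let $d\geq3$ and $\cC=\{x\in\Z^d:x_1>0\}$. There is a walk with $\pi(x,e)=\pi(x,-e)$, with $\pi(x,e)=1/(4d)$ for $|e|=1$, and with bounded moments of every order less than $d$, which has two non-proportional positive harmonic functions.
\end{theorem}

A few comments on the scope of these results and on the methods are in order.

{\it (i)} A unimodular change of coordinates turns any proper open convex cone into a globally Lipschitz domain. For $p>2$, Theorem \ref{thm3} thus saves at least $d-1$ moments compared with the moment condition of \cite{DRTW}, and it needs neither convexity nor a conical shape. The communication hypothesis of \cite{DRTW} is formulated somewhat differently from \eqref{irr}, and we do not obtain their Green function asymptotics.

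{\it (ii)} By Theorem \ref{thm4}(a), the order $p>2$ in Theorem \ref{thm3} is optimal; for the construction of \cite{DW} this was already noticed there. We do not claim optimality when $p\leq2$. The planar wedge $x_1>A_0|x_2|$ has exponent at least $\pi A_0/2$, so the linear dependence on $A$ in \eqref{mom} is of the right order. Part (b) shows that Theorem \ref{thm3} fails for inhomogeneous walks.

{\it (iii)} Some hypothesis like \eqref{irr} is needed even for bounded jumps. Take the uniform law on $\{e_1,e_2,-e_1-e_2,\pm e_3\}$ and $\cC=\{x_1>2|x_2|\}\subset\Z^3$. If $\lambda+\lambda^{-1}=5$, the function $\lambda^{x_3}\mathbf 1_{\{x_1=1,x_2=0\}}$ can be added to any positive harmonic function. Accordingly, we read the requirement in \cite{MS} that all unit vectors be steps as including both signs.

{\it (iv)} We keep the plan of \cite{MS}: Harnack principle, Carleson estimate, boundary Harnack principle. Their local forms are not available here, because a function harmonic in a ball may be very large at a distant site which is seen from only one point of the ball. We prove instead versions at infinity, for functions harmonic in all of $\cC$.

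Several ideas are borrowed. Section 2.1 adapts the Krylov--Safonov theory, whose finite range version is in \cite{KT,L}, using contact paraboloids as in \cite{Ca,Sa}. The use of growth lemmas in thin sets for boundary estimates follows \cite{BB,KS,DS}. Lemma \ref{mono} is essentially due to Ignatiouk-Robert \cite[Theorem 1]{I}, and we give a short direct proof. Sub- and supermartingales built from $u$ appear in \cite{V,DW2}; ours is obtained by averaging translates.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Weak Harnack principle}
Write
$$Lf(x)=\sum_e\pi(x,e)f(x+e)-f(x),\qquad a(x)=\sum_e\pi(x,e)\,ee^{T},$$
$$\psi(r)=\sup_x\sum_e\pi(x,e)|e|^2\min(1,|e|/r).$$
In this section $\cC$ is uniform at infinity, \eqref{ell} and \eqref{irr} hold, and $\psi(r)\to0$ as $r\to\infty$. The last condition follows from \eqref{mom}, and it holds for every homogeneous walk of finite variance. Condition \eqref{mom} itself is assumed only where we say so.

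We put $B_r(z)=\{x\in\Z^d:|x-z|<r\}$ and $B_r=B_r(0)$, and $|E|$ is the cardinality of $E$. Constants $c,C$ may depend on the walk, on $\cC$ and on $o$. Any dependence on a further point or parameter is indicated.

Let $\cS$ be the set of functions $f:\Z^d\to[0,\infty)$ with $Lf\leq0$ in $\cC$. They need not vanish outside $\cC$. By optional stopping,
\begin{equation}\label{stop}
f(x)\geq\PP_x(T_E<\tau)\inf_Ef,\qquad f\in\cS,\quad E\subset\cC .
\end{equation}
In particular, by \eqref{irr}, the values of $f$ at neighboring points of $\cC$ are comparable. Also, the walk leaves every finite subset of $\cC$ almost surely, so the maximum principle holds in such sets.

\begin{lem}\label{taylor}
Let $f\geq0$ on $\Z^d$ and $x\in\Z^d$. Let $F$ be $C^3$ on the closed Euclidean ball of center $x$ and radius $r$, with $|D^jF|\leq Nr^{-j}$ there for $0\leq j\leq3$. If $F\leq f$ at the lattice points of this ball and $F(x)=f(x)$, then
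$$Lf(x)\geq b(x)\cdot\nabla F(x)+\tfrac12\operatorname{tr}\big(a(x)D^2F(x)\big)-CN\psi(r)r^{-2}.$$
\end{lem}

\begin{proof}
Let $P$ be the second order Taylor polynomial of $F$ at $x$. If $|e|\leq r$, then $f(x+e)-P(x+e)\geq-CN|e|^3r^{-3}$. If $|e|>r$, the same difference is at least $-CN|e|^2r^{-2}$, since $f\geq0$. Now average over $e$.
\end{proof}

\begin{proposition}\label{chain}
There is $\kappa>0$, bounded by an absolute constant times $A\Lambda/\alpha$, such that the following holds. If $x,y$ are joined by an admissible path of length $\ell$, and $1\leq\rho\leq\min(\delta(x),\delta(y))$, then
$$\min_{B_\rho(y)}f\leq C(1+\ell/\rho)^\kappa f(x),\qquad f\in\cS .$$
\end{proposition}

\begin{proof}
Let $\beta=4\Lambda/\alpha\geq4$, let $\delta(z)\geq4r$, and put
$$\phi(w)=\big(\exp(-\beta|w-z|^2/r^2)-\exp(-9\beta)\big)^+ .$$
Since $0\notin\cC$, we have $|z|\geq\delta(z)$, so $|b|\leq\Lambda/r$ on $B_{3r}(z)$. For $r\leq|w-z|<3r$, Lemma \ref{taylor} gives
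$$r^2L\phi(w)\geq\beta(2\alpha\beta-7\Lambda)\exp(-9\beta)-C\psi(r).$$
This is positive for $r\geq r_0$, with a suitable $r_0\geq4$. By the maximum principle in the annulus,
\begin{equation}\label{step}
\min_{B_{2r}(z)}f\geq c_0\min_{B_r(z)}f,\qquad c_0=\exp(-4\beta)-\exp(-9\beta).
\end{equation}

Along the path, set $n_i=\min(i,\ell-i)$ and $r_i=(\rho+n_i)/(12A)$, and let $\mu_i$ be the minimum of $f$ on $B_{r_i}(\gamma_i)$. Then $\delta(\gamma_i)\geq\max(\rho-n_i,n_i/A)\geq4r_i$. We descend from the index $\ell$ to the index $0$ by moves of two kinds.

If $r_i<r_0$, we pass to $i-1$, and \eqref{irr} gives $\mu_{i-1}\geq c\mu_i$. There are at most $24Ar_0+2$ such moves.

If $r_i\geq r_0$, we pass to $j=(i-\lfloor r_i/2\rfloor)^+$. Then $B_{r_j}(\gamma_j)\subset B_{2r_i}(\gamma_i)$, so $\mu_j\geq c_0\mu_i$ by \eqref{step}. For each $k\geq0$, the indices with $2^k\rho\leq\rho+n_i<2^{k+1}\rho$ lie in two intervals of length $2^k\rho$, and there $\lfloor r_i/2\rfloor\geq2^k\rho/(48A)$. Hence there are at most $100A(1+\log_2(1+\ell/\rho))$ such moves.

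Since $\min_{B_\rho(y)}f\leq\mu_\ell$ and $\mu_0\leq f(x)$, the claim holds with $\kappa=100A\log_2(1/c_0)$.
\end{proof}

The case $\rho=1$ gives
\begin{equation}\label{poly}
f(y)\leq C(|x|+|y|)^\kappa f(x),\qquad f\in\cS,\quad x,y\in\cC .
\end{equation}

\emph{From now on $R$ denotes a sufficiently large power of $4$.} Following a long admissible path from $o$ for $R$ steps, we find $y_R$ with $|y_R|\leq2R$ and $\delta(y_R)\geq R/A$. Define
$$V_R=B_{R/(2A)}(y_R),\qquad m_R(f)=\min_{V_R}f,\qquad\omega_R(x)=\PP_x(T_{V_R}<\tau),$$
$$\cI_{R,\eps}=\{x\in\cC:\ |x|\leq R/\eps,\ \delta(x)\geq\eps R\}.$$
Note that $\omega_R\in\cS$ and $m_R(\omega_R)=1$. The set $\cI_{R,\eps}$ grows as $\eps$ decreases, and it contains $V_R$ and $V_{4R}$ when $\eps\leq1/(12A)$. So Proposition \ref{chain} yields, for $f\in\cS$ and $R\geq R(\eps)$,
\begin{equation}\label{deep}
m_R(f)\leq C_\eps f(x),\qquad\min_{B_{\eps R}(x)}f\leq C_\eps m_R(f),\qquad x\in\cI_{R,\eps}.
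\end{equation}
Together with \eqref{stop}, this gives
\begin{equation}\label{doub}
f\geq m_R(f)\,\omega_R,\qquad m_{4R}(f)\leq C_0\,m_R(f),\qquad\omega_R\leq C_0\,\omega_{4R}.
\end{equation}
The third inequality follows from the first two with $f=\omega_{4R}$.

\begin{theorem}\label{weak}{\bf (Weak Harnack principle)}
For every $\eta>0$ there is $K$ such that, for all $R\geq R(\eta)$ and $f\in\cS$,
$$\big|\{x\in\cC\cap B_{4R}:f(x)>Km_R(f)\}\big|\leq\eta R^d .$$
\end{theorem}

Two lemmas are needed. The first concerns the boundary layer
$$Z_{R,\eps}=\{x\in\cC\cap B_{4R}:\delta(x)<\eps R\}.$$

\begin{lem}\label{layer}
For $0<\eps\leq1/2$ we have $|Z_{R,\eps}|\leq CR^d/\log(1/\eps)$.
\end{lem}

\begin{proof}
We may assume $\eps R>1$, since otherwise the set is empty. Let $n\in[\eps R,R]$ be an integer. A maximal $3n$-separated subset of $Z_{R,\eps}$ has at least $c|Z_{R,\eps}|n^{-d}$ points. For each of its points $x$, a long admissible path from $x$ provides $\hat x$ with $|x-\hat x|\leq n$ and $\delta(\hat x)\geq n/A$. The balls $B_{n/(2A)}(\hat x)$ are disjoint and lie in
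$$\{y\in B_{6R}:\ n/(2A)\leq\delta(y)<3n\},$$
so this set has at least $c|Z_{R,\eps}|$ points. When $n$ runs through a geometric progression of ratio $\lceil6A\rceil$, we obtain at least $c\log(1/\eps)$ disjoint sets of this kind.
\end{proof}

\begin{lem}\label{abp}
Let $|z|\geq2r$, let $f\geq0$ on $\Z^d$, and let $Lf\leq0$ in $B_r(z)$. If $f(z)<t$, then
$$|\{f<t\}\cap B_r(z)|\geq c\,(1-f(z)/t)^{d/2}r^d .$$
\end{lem}

\begin{proof}
We may take $t=1$. For $y\in\R^d$ with $|y-z|<\frac r2\sqrt{1-f(z)}$, let $x=x(y)$ minimize $f_y=f+4r^{-2}|\cdot-y|^2$ over $\Z^d$. As $f_y(x)\leq f_y(z)<1$, we have $f(x)<1$ and $|x-y|<r/2$. Hence $x\in B_r(z)$ and $|b(x)|\leq\Lambda/r$. The increments $f_y(x+e)-f_y(x)$ are nonnegative, and their mean is $Lf_y(x)\leq8\Lambda r^{-2}$.

Suppose that $x(y)=x(\tilde y)=x$. The increments of $f_y$ and $f_{\tilde y}$ at $x$ differ by $8r^{-2}e\cdot(\tilde y-y)$. Therefore
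$$\sum_e\pi(x,e)|e\cdot(y-\tilde y)|\leq2\Lambda .$$
Choose $s$ with $\psi(s)\leq\alpha/2$. For every unit vector $\xi$,
$$\sum_e\pi(x,e)|e\cdot\xi|\geq\frac1s\sum_{|e|\leq s}\pi(x,e)(e\cdot\xi)^2\geq\frac{\alpha}{2s}.$$
Thus $|y-\tilde y|\leq C$. The fibers of the map $y\mapsto x(y)$ have bounded diameter, and the lemma follows by comparing volumes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We may assume $f>0$ in $\cC$, since otherwise $f=0$ in $\cC$. A dyadic cube of side $s=2^n$ is a set $sz+\{0,\dots,s-1\}^d$ with $z\in\Z^d$. Call it \emph{interior} if $\delta\geq ds$ on it. Dyadic subcubes of an interior cube are interior.

There are $C_1\geq1$ and $\nu\in(0,1)$ such that, for each interior cube $Q$ of side $s\geq2$ and each of its $2^d$ children $Q'$,
\begin{equation}\label{child}
\big|\{f\leq C_1\min\nolimits_Qf\}\cap Q'\big|\geq\nu|Q'| .
\end{equation}
For $s\leq16$ this follows from \eqref{irr}. For $s\geq32$, let $y$ be a lattice point nearest to the center of $Q'$. A shortest lattice path between two points of $Q$ is admissible. So Proposition \ref{chain} gives $z\in B_{s/16}(y)$ with $f(z)\leq C\min_Qf$. Then \eqref{child} follows from Lemma \ref{abp} in $B_{s/16}(z)\subset Q'$, with $t=2f(z)$.

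Fix an interior cube $Q$ and let $E_k=\{x\in Q:f(x)>C_1^k\min_Qf\}$. This proper subset of $Q$ is the disjoint union of the maximal dyadic cubes it contains. The parent of each of them lies in $Q$ and contains a point where $f\leq C_1^k\min_Qf$. By \eqref{child}, $|E_{k+1}|\leq(1-\nu)|E_k|$. Hence $|E_k|\leq(1-\nu)^k|Q|$.

Now tile $\Z^d$ by dyadic cubes of side $\eps R$, where $\eps$ is a small power of $2$. The points of $\cC\cap B_{4R}$ lying in non-interior tiles belong to $Z_{R,2d\eps}$. By Lemma \ref{layer} we can fix $\eps$ so that there are at most $\eta R^d/2$ of them. On each interior tile $Q$ meeting $B_{4R}$, \eqref{deep} gives $\min_Qf\leq C_\eps m_R(f)$. These tiles have total volume at most $CR^d$. So it suffices to take $K=C_\eps C_1^k$ with $k$ large.
\end{proof}

\subsection{Carleson estimate}
For $r>0$ let $M_r(f)=\max_{B_r}f$. Put $\theta=2+4\Lambda/\alpha$. We choose $c_*$ so that \eqref{mom} implies $p>\kappa+\theta$.

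\begin{theorem}\label{carl}
Assume \eqref{mom}. For all large $R$, every positive harmonic function $h$ satisfies
\begin{equation}\label{C}
M_{2R}(h)\leq C\,m_R(h).
\end{equation}
\end{theorem}

Long jumps will be controlled through the quantities
$$t_R(x)=\EE_x\tau_{\cC\cap B_R},\qquad J_R(h)=\sup_y\sum_{|e|>R}\pi(y,e)M_{2|e|}(h).$$

\begin{proposition}\label{tools}
{\rm(a)} If $|z|\geq2r$ and $U\subset\cC\cap B_r(z)$, then
$$\PP_z\big(S_{\tau_U}\notin B_r(z)\big)\leq C\big(|U|r^{-d}\big)^{2/d}.$$

{\rm(b)} We have $\sup_xt_R(x)\leq CR^\theta$. If $b\equiv0$, then $\sup_xt_R(x)\leq CR^2$.

{\rm(c)} If $h$ is a positive harmonic function and $x\in U\subset\cC\cap B_R$, then
$$h(x)\leq\EE_x\big[h(S_{\tau_U});\,|S_{\tau_U}|<2R\big]+t_R(x)J_R(h).$$
\end{proposition}

\begin{proof}
(a) Let $f(x)$ be the probability, starting from $x$, of visiting $B_r(z)\setminus U$ before leaving $B_r(z)$. Then $Lf\leq0$ in $B_r(z)$, the set $\{f<1\}\cap B_r(z)$ is contained in $U$, and the probability to be estimated is $1-f(z)$. Apply Lemma \ref{abp} with $t=1$.

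(b) Let $f(x)=\min(|x|,2R)^\theta$. For $0<|x|<R$, Lemma \ref{taylor} with $r=|x|/2$ gives
$$Lf(x)\geq|x|^{\theta-2}\Big(\theta\big(\tfrac12(\theta-2)\alpha-\Lambda\big)-C\psi(|x|/2)\Big).$$
Hence $Lf\geq1-C\mathbf 1_{B_{r_1}}$ in $\cC\cap B_R$, with $C$ and $r_1$ independent of $R$. By Dynkin's formula,
$$t_R(x)\leq(2R)^\theta+C\sum_{y\in\cC\cap B_{r_1}}G_x^y .$$
Here $G_x^y\leq G_y^y<\infty$, because the killed walk is irreducible and dies with positive probability. If $b\equiv0$, take $f(x)=\min(|x|,2R)^2$ and $r=R$ instead; then $Lf\geq\alpha-C\psi(R)$ in $B_R$.

(c) Since $U$ is finite, $h(x)=\EE_xh(S_{\tau_U})$. A jump $e$ from $y\in U$ with $|y+e|\geq2R$ satisfies $|e|>R$ and $|y+e|<2|e|$. Sum over the time of this jump.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
By \eqref{poly}, \eqref{mom} and Proposition \ref{tools}(b),
\begin{equation}\label{tail}
\sup_xt_R(x)J_R(h)\leq CR^{\theta+\kappa-p}h(o)=o(1)\,h(o).
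\end{equation}
Let $\eta$ and $K$ be as in Theorem \ref{weak}. For $R\leq|x|<2R$, the set
$$U=\{y\in B_{R/2}(x):h(y)>Km_R(h)\}\subset\cC\cap B_{4R}$$
has at most $\eta R^d$ points. If $x\in U$, we use Proposition \ref{tools}(a), and (c) at the scale $4R$, to get
$$h(x)\leq Km_R(h)+C\eta^{2/d}M_{8R}(h)+o(1)\,h(o).$$
If $x\notin U$ this is trivial. Part (c) with $U=\cC\cap B_R$ extends the bound to $|x|<R$.

Let $\eta'=1/(2\max(C_0,4^\kappa))$, and fix $\eta$ with $C\eta^{2/d}\leq\eta'/2$. As $h(o)\leq M_{8R}(h)$, we obtain for all large $R$
$$M_{2R}(h)\leq Km_R(h)+\eta'M_{8R}(h).$$
We apply this at the scales $R,4R,\dots,4^{n-1}R$ and use \eqref{doub}:
$$M_{2R}(h)\leq2Km_R(h)+(\eta')^nM_{2\cdot4^nR}(h).$$
By \eqref{poly}, the last term tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Boundary Harnack principle at infinity}
We now compare every harmonic function with the hitting probabilities $\omega_R$. Let $\bar\pi(R)=\sup_y\sum_{|e|>R}\pi(y,e)$.

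\begin{theorem}\label{bhp}{\bf (Boundary Harnack principle at infinity)}
Suppose that every positive harmonic function $h$ satisfies \eqref{C} for large $R$, and that for every such $h$ and every $x\in\cC$, as $R\to\infty$,
\begin{equation}\label{T}
t_R(x)\bar\pi(R)=o(\omega_R(x)),\qquad t_R(x)J_R(h)\to0 .
\end{equation}
Then, with $C$ independent of $x$ and $h$,
\begin{equation}\label{B}
m_R(h)\,\omega_R(x)\leq h(x)\leq C\,m_R(h)\,\omega_R(x),\qquad R\geq R(x,h),
\end{equation}
and any two positive harmonic functions are proportional.
\end{theorem}

The main point is that a walk which survives up to distance $R$ has a fair chance of visiting $V_R$. For $x\in\cC$ put
$$q_R(x)=\PP_x(\tau_{B_R}<\tau),\qquad\Theta_R(x)=q_R(x)/\omega_R(x).$$

\begin{lem}\label{sep}
There is a constant $K$ such that, for all large $R$ and all $x\in\cC\cap B_R$,
$$\Theta_{4R}(x)\leq K+\tfrac12\Theta_R(x)+C_0\,\frac{t_R(x)\bar\pi(R)}{\omega_R(x)} .$$
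\end{lem}

\begin{proof}[Proof of Theorem \ref{bhp}]
Lemma \ref{sep} and \eqref{T} give $\limsup_R\Theta_R(x)\leq2K$ for every $x$. By Proposition \ref{tools}(c),
\begin{equation}\label{rep}
h(x)\leq M_{2R}(h)\,q_R(x)+t_R(x)J_R(h),\qquad x\in\cC\cap B_R .
\end{equation}
The last term is eventually less than $h(x)/2$, so \eqref{C} gives the upper bound in \eqref{B}. The lower bound is contained in \eqref{doub}.

Let $h_1,h_2$ be positive harmonic functions. Using \eqref{B} at $x$ and at $o$, with $R$ large, we find
\begin{equation}\label{comp}
\frac{h_2(x)}{h_2(o)}\leq C\,\frac{\omega_R(x)}{\omega_R(o)}\leq C^2\,\frac{h_1(x)}{h_1(o)},\qquad x\in\cC .
\end{equation}
We conclude in the classical way (cf.\ \cite{An}). Let $\lambda=\inf_\cC h_1/h_2$. If $h_1-\lambda h_2$ were not identically zero, it would be a positive harmonic function. By \eqref{comp} it would then dominate a positive multiple of $h_2$, contrary to the definition of $\lambda$.
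\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
Let $\eps\leq1/4$ and $Z=Z_{R,\eps}$. On the event $\{\tau_{B_{4R}}<\tau\}$, at least one of three things happens.

First, the walk may visit $(\cC\cap B_{4R})\setminus Z\subset\cI_{R,\eps}$ before $\tau$. On this set $\omega_R\geq1/C_\eps$ by \eqref{deep}. So by \eqref{stop} the probability is at most $C_\eps\omega_R(x)$.

Second, the walk may leave $\cC\cap B_R$ by a jump longer than $R$. This has probability at most $t_R(x)\bar\pi(R)$.

In the remaining case, the walk leaves $\cC\cap B_R$ at a point $z\in\cC$ with $R\leq|z|<2R$, and then stays in $Z$ until it leaves $B_{R/2}(z)$. By the strong Markov property and Proposition \ref{tools}(a), the probability is at most $C(|Z|R^{-d})^{2/d}q_R(x)$. By Lemma \ref{layer} we can fix $\eps$ so that this is at most $q_R(x)/(2C_0)$.

Add the three bounds and divide by $\omega_{4R}(x)\geq\omega_R(x)/C_0$.
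\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By \eqref{poly}, $\omega_R(x)\geq c_xR^{-\kappa}$, while $t_R(x)\bar\pi(R)\leq CR^{\theta-p}$. Together with \eqref{tail}, this proves \eqref{T}. Uniqueness now follows from Theorems \ref{carl} and \ref{bhp}.

Extend $k_y(x)=G_x^y/G_o^y$ by zero outside $\cC$. Then $k_y\in\cS$, $k_y(o)=1$, and $Lk_y=0$ in $\cC\setminus\{y\}$. By \eqref{poly}, $k_y(x)\leq C|x|^\kappa$ uniformly in $y$. So every sequence $y_n\to\infty$ has a subsequence along which $k_{y_n}$ converges pointwise. Since $p>\kappa$, dominated convergence shows that the limit satisfies $Lh=0$ in $\cC$. It equals $1$ at $o$, so it is a positive harmonic function. By uniqueness, all such limits coincide.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $\cC$ is globally Lipschitz, and the walk is homogeneous, centered, nondegenerate, of finite variance, and satisfies \eqref{irr}. We take $A$ so large that $\varphi$ is $A$-Lipschitz and any $x,y\in\cC$ are joined by an admissible path of length at most $A|x-y|$. We shall verify the hypotheses of Theorem \ref{bhp}.

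\subsection{Carleson estimate}
Let $\mathcal K=\{z\in\Z^d:z_1\geq A|z'|\}$, so that $H(x+z)\geq H(x)$ for $z\in\mathcal K$. Call $f$ \emph{monotone} if it vanishes outside $\cC$ and $f(x+z)\geq f(x)$ for all $x\in\cC$ and $z\in\mathcal K$.

\begin{lem}\label{mono}
Every positive harmonic function is monotone. Every monotone $f\in\cS$ satisfies $M_{2R}(f)\leq Cm_R(f)$ for large $R$.
\end{lem}

\begin{proof}
Let $h$ be a positive harmonic function and $z\in\mathcal K$. Suppose that $\lambda=\inf_{x\in\cC}h(x+z)/h(x)<1$. By homogeneity, $g=h(\cdot+z)-\lambda h$ belongs to $\cS$. We apply Proposition \ref{chain} with $\rho=1$ to $h$ and to $g$. For $x\in\cC$ and $n\geq1$,
\begin{align*}
c_zn^{-\kappa}h(x)\leq h(x+nz)&=\lambda^nh(x)+\sum_{j=0}^{n-1}\lambda^{n-1-j}g(x+jz)\\
&\leq\lambda^nh(x)+C_zn^{\kappa+1}g(x).
\end{align*}
Since $\inf_\cC g/h=0$, it follows that $\lambda^n\geq c_zn^{-\kappa}$ for all $n$, which is absurd.

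For the second assertion, fix an integer $N\geq3+3A$. If $|x|<2R$, then $B_R(NRe_1)\subset x+\mathcal K$. Hence, by \eqref{deep},
$$M_{2R}(f)\leq\min_{B_R(NRe_1)}f\leq Cm_R(f).$$
\end{proof}

\subsection{Lower estimate for hitting probabilities}

\begin{proposition}\label{lower}
Let $0<\eps\leq1$. If $\EE|X|^2\log(1+|X|)<\infty$, we also allow $\eps=0$. There are $c,r_1>0$, depending on $\eps$, such that for all powers of $4$ with $r_1\leq r\leq R$,
$$m_r(\omega_R)\geq c\Big(\frac rR\Big)^{\eps}\,\frac{u(re_1)}{u(Re_1)} .$$
\end{proposition}

We recall some classical facts (see \cite{An,Da,JK}, and \cite{GS} for unbounded domains). A linear change of variables reduces them to the case of the Laplacian. Let $\Omega$ be the domain above a Lipschitz graph. Up to a factor, there is a unique positive solution $v$ of $\Delta_\Sigma v=0$ in $\Omega$ which vanishes continuously on $\partial\Omega$. Extend it by zero. For $\xi\in\partial\Omega$ and $t>0$ the following hold, with constants depending only on $d$, $\Sigma$ and the Lipschitz constant.
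\begin{itemize}
\item[(F1)] $v(z)\leq C_N\,v(\xi+te_1)$ for $|z-\xi|\leq Nt$.
\item[(F2)] If $\tilde v$ is a positive solution in $\Omega\cap\{|z-\xi|<t\}$ vanishing continuously on $\partial\Omega$, then $\sup\tilde v/v\leq C\inf\tilde v/v$ on $\Omega\cap\{|z-\xi|<ct\}$.
\item[(F3)] $\Delta_\Sigma v$ is a positive measure on $\R^d$, and it gives mass at least $ct^{d-2}v(\xi+te_1)$ to $\{|z-\xi|\leq t\}$.
\end{itemize}
The lower bound in (F3) can also be seen by compactness, in any dimension. Normalize so that $\xi=0$, $t=1$ and $v(e_1)=1$. By (F1) and the exterior cone condition, these functions $v$ are locally bounded and equicontinuous. If the masses tended to $0$ along a sequence, a limit would be a nonnegative solution in the unit ball, zero at the center and positive at $e_1/2$. This is impossible.

\begin{proof}[Proof of Proposition \ref{lower}]
We shall construct a subharmonic minorant of $\omega_R$. All constants are independent of $r$ and $R$. Let
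$$\tilde H(x)=H(x)-(|x'|-R)^+,\qquad\Omega=\{\tilde H>0\}\subset\cD,$$
and let $v$ be the function associated with $\Omega$ as above, normalized by $v(Re_1)=1$. The domains $\Omega$ and $\cD$ agree in $\{|x|<R\}$. So (F2) and the Harnack inequality give
\begin{equation}\label{vu}
v(re_1)\geq c\,u(re_1)/u(Re_1).
\end{equation}

{\it Step 1: averages of translates.} Put $\beta=1/(4A+8)$. Then $\tilde H$ varies by at most $s/4$ over a distance $\beta s$. Let $\chi$ be a smooth probability density on $\R^d$ which is positive exactly on $\{|y|<\beta\}$, and set
$$v_s(z)=\int v(z-se_1-sy)\chi(y)\,dy=s^{-d}\int v(\zeta)\,\chi\Big(\frac{z-se_1-\zeta}{s}\Big)d\zeta .$$
The function $v_s$ is smooth, vanishes outside $\Omega$, and satisfies $\Delta_\Sigma v_s\geq0$.

Fix $x\in\Omega$ and let $t=\tilde H(x)$, $\xi=x-te_1\in\partial\Omega$ and $B=\{z\in\R^d:|z-x|\leq\beta t\}$. If $s\geq2t$, then $v_s=0$ on $B$. If $s\leq2t$, then
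$$|D^jv_s|\leq Cv(x)t^{-j}\quad\text{on }B,\qquad0\leq j\leq3 .$$
For $t/4\leq s\leq2t$ this follows by differentiating $\chi$ and using (F1). For $s\leq t/4$, the segment from $x$ to $z-se_1-sy$ has length at most $t$, and $\tilde H\geq t/4$ on it. The bound then follows from the Harnack inequality and interior estimates, which also give $v_s(x)\geq cv(x)$.

Finally, let $(1-\beta/8)t\leq s\leq t$. For $|\zeta-\xi|\leq\beta t/8$ we have $|x-se_1-\zeta|\leq\beta s/2$. So (F3) and the Harnack inequality give $\Delta_\Sigma v_s(x)\geq cv(x)t^{-2}$.

Given $s_0\geq1$ and a positive continuous weight $w$ on $[s_0,\infty)$, define
$$W=\int_{s_0}^\infty v_s\,w(s)\frac{ds}s-v,\qquad g(t)=\int_{s_0}^{\max(t,s_0)}w(s)\frac{ds}s .$$
Then $W=0$ outside $\Omega$. With constants $c_1\leq1\leq C_1$ independent of $w$ and $s_0$, we have shown that
\begin{gather}
\big(c_1g(t/4)-1\big)v(x)\leq W(x)\leq\big(C_1g(2t)-1\big)v(x),\label{W1}\\
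|D^jW|\leq C_1\big(1+g(2t)\big)v(x)t^{-j}\quad\text{on }B,\quad0\leq j\leq3,\label{W2}\\
\Delta_\Sigma W(x)\geq c_1v(x)t^{-2}\min_{[t/2,t]}w\quad\text{if }t\geq2s_0 .\label{W3}
\end{gather}

{\it Step 2: choice of the weight.} Let $\sigma=\min(c_1,1/C_1)/3$, and let $C_2$ be a constant, independent of $w$ and $s_0$, to be fixed in Step 3. We claim that $w$ and $s_0$ can be chosen so that $g(4s_0)\leq3\sigma$ and
\begin{equation}\label{W4}
\min_{[t/2,t]}w\geq C_2\,\psi(\beta t)\big(1+g(2t)\big),\qquad t\geq2s_0 .
\end{equation}

If $\eps>0$, take $w(s)=\sigma(s/s_0)^\eps$. For $t\geq2s_0$, the ratio $(1+g(2t))/w(t/2)$ is bounded independently of $s_0$. So \eqref{W4} holds once $s_0$ is large.

If $\eps=0$, the moment assumption gives $\int_1^\infty\psi(s)\,ds/s<\infty$. Take
$$w(s)=\sigma(s/s_0)^{-\sigma^2}+N\psi(\beta s),\qquad N=C_2(2+1/\sigma),$$
with $s_0$ so large that $N\int_{s_0}^\infty\psi(\beta s)\,ds/s\leq\sigma$. Then $1/\sigma\leq g(\infty)\leq1+1/\sigma$, and \eqref{W4} holds because $\psi$ is nonincreasing.

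In both cases $g(4s_0)\leq3\sigma$. Hence \eqref{W1} shows that, for some $t_1$,
\begin{equation}\label{W5}
\begin{gathered}
W(x)\leq0\ \text{ if }t\leq2s_0,\qquad W(x)\geq ct^\eps v(x)\ \text{ if }t\geq t_1,\\
W(x)\leq Ct^\eps v(x)\ \text{ for all }t .
\end{gathered}
\end{equation}

{\it Step 3: comparison.} Let $U=\{x\in\Z^d\cap\Omega:H(x)<R\}\subset\cC$. If $x\in U$, then $|x'|<2R$, and the corresponding ball $B$ lies in $\{|z|<(2A+5)R\}$. Define $f=W^+$ on $B_{(2A+5)R}$ and $f=0$ elsewhere in $\Z^d$.

We claim that $Lf\geq0$ in $U$. This is clear where $f=0$. If $f(x)>0$, then $t\geq2s_0$. Lemma \ref{taylor} with $F=W$, together with \eqref{W2} and \eqref{W3}, gives
$$Lf(x)\geq v(x)t^{-2}\Big(\frac{c_1}2\min_{[t/2,t]}w-C\psi(\beta t)\big(1+g(2t)\big)\Big),$$
where $C$ does not depend on $w$ or $s_0$. By \eqref{W4} with $C_2=2C/c_1$, this is nonnegative.

By \eqref{W5} and (F1), $f\leq CR^\eps$. At a point outside $U$ where $f\neq0$, we have $H\geq R$ and $|x|<(2A+5)R$, so $\omega_R\geq c$ there by \eqref{deep}. The maximum principle in the finite set $U$ now gives $f\leq CR^\eps\omega_R$ everywhere.

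If $r_1$ is large, \eqref{W5} and the Harnack inequality give $f\geq cr^\eps v(re_1)$ on $B_{\beta r}(re_1)$. Since $re_1\in\cI_{r,\beta}$, \eqref{deep} yields
$$m_r(\omega_R)\geq c\min_{B_{\beta r}(re_1)}\omega_R\geq c\,(r/R)^\eps v(re_1),$$
and \eqref{vu} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $p\geq2$, we apply Proposition \ref{lower} with $\eps=0$. If $p<2$, we apply it with a small $\eps>0$ and replace $p$ by $p+\eps<2$. In both cases \eqref{growth} and \eqref{doub} give
\begin{equation}\label{om}
\omega_r\leq C(R/r)^p\,\omega_R,\qquad r_1\leq r\leq R,
\end{equation}
where $r$, like $R$, runs over powers of $4$.

Let $\Phi(s)$ be $s^2$, $s^2\log s$ or $s^p$, according as $p<2$, $p=2$ or $p>2$. Then $\sum_{1\leq r\leq R}r^2(R/r)^p\leq C\Phi(R)$. Moreover $\Phi(R)(s/R)^p\leq\Phi(s)$ for $s\geq R$. So the moment assumption gives
\begin{equation}\label{small}
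\Phi(R)\bar\pi(R)\leq\Phi(R)\,\EE\big[(|X|/R)^p;\,|X|>R\big]\longrightarrow0 .
\end{equation}

Fix $x\in\cC$ and a large scale $r_x>\max(|x|,r_1)$. Let $\Theta^*_R$ be the maximum of $1$ and of the numbers $\Theta_r(x)$, $r_x\leq r\leq R$. The strong Markov property and Proposition \ref{tools}(b) give $t_{4r}(x)\leq t_r(x)+Cr^2q_r(x)$. We sum over $r$ and use \eqref{om}, which also shows that $\Phi(R)\omega_R(x)\geq c_x$. The result is
\begin{equation}\label{time}
t_R(x)\leq C_x+C\,\Theta_R^*\sum_{r_x\leq r\leq R}r^2\omega_r(x)\leq C_x\Theta^*_R\,\Phi(R)\,\omega_R(x).
\end{equation}
Inserting \eqref{time} and \eqref{small} in Lemma \ref{sep}, we get $\Theta_{4R}(x)\leq K+\frac34\Theta^*_R$ for all large $R$. Hence $\Theta_R^*$ is bounded. The first condition in \eqref{T} now follows from \eqref{time} and \eqref{small}.

Let $h$ be a positive harmonic function. It satisfies \eqref{C} by Lemma \ref{mono}. For $s>R$, let $s'$ be the power of $4$ in $[s,4s)$. By \eqref{doub} and \eqref{om},
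$$M_{2s}(h)\leq Cm_{s'}(h)\leq C\frac{h(x)}{\omega_{s'}(x)}\leq C\Big(\frac sR\Big)^p\frac{h(x)}{\omega_R(x)} .$$
With \eqref{time} and \eqref{small}, this gives $t_R(x)J_R(h)\to0$. Theorem \ref{bhp} therefore yields uniqueness.

For existence, let $E_n=\{x\in\Z^d:H(x)\geq n\}$ and
$$f_n(x)=\PP_x(T_{E_n}<\tau)/\PP_o(T_{E_n}<\tau).$$
Then $f_n\in\cS$ and $Lf_n=0$ in $\cC\setminus E_n$. Translating trajectories shows that $f_n$ is monotone. By Lemma \ref{mono}, \eqref{doub} and \eqref{om}, $M_{2R}(f_n)\leq C/\omega_R(o)\leq CR^p$ uniformly in $n$. So a subsequence of $(f_n)$ converges pointwise. As $\EE|X|^p<\infty$, dominated convergence shows that the limit is a positive harmonic function.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

\subsection{Failure of existence}
The vector $X$ and its truncations $X\mathbf 1_{\{|X|\leq R\}}$ are symmetric. Their covariance matrices are multiples of the identity, bounded above and below.

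Fix $k\in(s,p)$. A slightly wider circular cone has exponent $p'>k$ and positive harmonic function $|x|^{p'}\phi(x/|x|)$. We modify $\phi$ away from $\overline\cD$ so that it is smooth and positive on the whole sphere. For $j\in\{2,k\}$, the function $F_j(x)=|x|^j\phi(x/|x|)$ satisfies $\Delta F_j\leq-c|x|^{j-2}$ in $\cD$, because $j<p'$. The difference between $F_j(x+z)$ and its second order Taylor expansion at $x$ is at most $C|x|^{j-3}|z|^3$ when $|z|\leq|x|/2$, and at most $C|z|^j$ otherwise.

For $j=2$ this gives $LF_2(x)\leq-c+C\psi(|x|)$ in $\cC$. So $L[F_2(\cdot+ne_1)]\leq-c/2$ in $\cC$ for $n$ large, and therefore $\EE_o\tau<\infty$.

For $j=k$, let $L'$ be the operator of the walk with truncated increments. In $\cC$,
$$L'F_k(x)\leq|x|^{k-2}\big(-c+C\psi(|x|)\big)+C\,\EE\big[|X|^k;|X|\leq R\big]\leq CR^{k-s}.$$
Run both walks with the same variables $X_n$. Stop when $S$ leaves $\cC\cap B_R$ or when $|X_n|>R$ for the first time. The expected duration is at most $\EE_o\tau$, and $F_k\geq cR^k$ outside $B_R$. Dynkin's formula gives
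$$q_R(o)\leq CR^{-k}\big(F_k(o)+CR^{k-s}\EE_o\tau\big)+\PP(|X|>R)\,\EE_o\tau\leq CR^{-s}.$$

Suppose that $h$ is a positive harmonic function. The sets $V_R$ lie in $\{R/(2A)\leq|y|\leq3R\}$, so they have bounded overlap, and $\PP(o+X\in V_R)\geq cR^{-s}$. By Lemma \ref{mono},
$$\sum_RR^{-s}M_{2R}(h)\leq C\sum_RR^{-s}m_R(h)\leq C\,\EE h(o+X)<\infty .$$
It follows that $M_{2R}(h)q_R(o)\to0$. It also follows that $\EE M_{2|X|}(h)<\infty$, whence $t_R(o)J_R(h)\to0$. By \eqref{rep}, $h(o)=0$. This contradiction proves (a).\hfill$\Box$

\subsection{Failure of uniqueness}
We start from the simple random walk with holding probability $1/2$. Let $L_0$ be its operator, let $G$ be its Green function in the half-space, and let $o=e_1$. The Green function of this walk in $\Z^d$ equals $c_d|x|^{2-d}+O(|x|^{-d})$; see \cite[Theorem 4.3.1]{LL}. By reflection, $G_o^{e_1+ne_2}\leq Cn^{-d}$.

Let $n_1$ be a large integer, and set
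$$n_{k+1}=2^{n_k^2},\qquad y_k=e_1+n_ke_2,\qquad z_k=y_{k+1}-y_k,\qquad \lambda_k=k^{-2}n_k^d .$$
The function $f(x)=\sum_k\lambda_kG_x^{y_k}$ satisfies $f(o)\leq C$, with $C$ independent of $n_1$. Hence $f$ is finite everywhere, and $L_0f=-\sum_k\lambda_k\mathbf 1_{\{y_k\}}$ in $\cC$. Moreover $f(y_{k+1})\geq\lambda_{k+1}$, while $f(y_k)\leq(4d)^{n_k}f(o)\leq\lambda_{k+1}/4$ if $n_1$ is large. Therefore
$$\eps_k=\frac{\lambda_k}{f(y_k+z_k)+f(y_k-z_k)-2f(y_k)}$$
satisfies $0<\eps_k\leq2\lambda_k/\lambda_{k+1}\leq8(n_k/n_{k+1})^d\leq1/4$.

We change the walk only at the points $y_k$, by setting $\pi(y_k,\pm z_k)=\eps_k$ and $\pi(y_k,0)=\frac12-2\eps_k$. For every $p<d$ we have $\eps_k|z_k|^p\leq8n_k^dn_{k+1}^{p-d}\to0$, so the moments of order $p$ are bounded. The choice of $\eps_k$ makes $f$ a positive harmonic function for the new walk. So is $x\mapsto\max(x_1,0)$, because the new jumps are parallel to the boundary. At $y_k$ the second function equals $1$, whereas $f(y_k)\geq\lambda_k\to\infty$. This proves (b).\hfill$\Box$

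\end{document}
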